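# A short proof of the characterisation of Cantor correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baziotis, Chatzinikolaou, Todorov and Turowska proved that a correlation over Cantor spaces is no-signalling, quantum commuting or approximately quantum exactly when all its finite truncations are. They also identified these classes with the state spaces of three operator system tensor products. We give a short proof of the whole characterisation, without ultraproducts and without any theorem on tensor products of inductive limits. We then deduce their convergence theorem for game values, except for its quantum spatial case, which we show to be false.

## 1. The theorem

### Setting

We use the setting of [1]. Hilbert spaces are separable, and "ucp" means unital completely positive.

An *inductive family* $X=(X_n)_{n\ge1}$ is a sequence of nonempty finite sets in which $X_{n+1}$ is the product of $X_n$ with a finite set. Its projective limit $\Omega_X$ carries the uniform product measure. An element $x\in X_n$ has *level* $n$ and defines a cylinder $[x]\subseteq\Omega_X$. We write $x'\succ x$ if $x'\in X_{n+1}$ extends $x$, and $u|n$ for the truncation of $u$ to level $n$.

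Fix inductive families $X,Y,A,B$. A *channel* from $X$ to $A$ on a Hilbert space $H$ is a ucp map
$$\Phi:C(\Omega_A)\to L^\infty(\Omega_X)\,\bar\otimes\,\mathcal B(H).$$
We regard its values as weakly measurable operator-valued functions, and integrals are weak integrals.

A *correlation* is a ucp map $\Gamma:C(\Omega_A\times\Omega_B)\to L^\infty(\Omega_X\times\Omega_Y)$, that is, a channel from $X\times Y$ to $A\times B$ on $\mathbb C$. Correlations carry the BW (point-weak\*) topology. The classes are as follows.

- $\Gamma\in\mathcal C_{\rm ns}$ if each $\Gamma(f\otimes1)$ depends only on the first variable and each $\Gamma(1\otimes g)$ only on the second.
- $\Gamma\in\mathcal C_{\rm qc}$ if there are channels $\Phi$ from $X$ to $A$ and $\Psi$ from $Y$ to $B$ on some $H$, and a unit vector $\xi\in H$, with the following property. For all $f,g$ and almost all $(u,v)$, the operators $\Phi(f)(u)$ and $\Psi(g)(v)$ commute, and
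$$\Gamma(f\otimes g)(u,v)=\langle\Phi(f)(u)\,\Psi(g)(v)\,\xi,\xi\rangle.\tag{1}$$
- $\Gamma\in\mathcal C_{\rm qs}$ if, in addition, $H=H_1\otimes H_2$, with $\Phi$ acting on $H_1$ and $\Psi$ on $H_2$.
- $\mathcal C_{\rm qa}$ is the BW closure of $\mathcal C_{\rm qs}$.
- $\mathcal C_{\rm loc}$ is the convex hull of the *product* correlations, those of the form (1) with $H=\mathbb C$.

Let $\mathcal C^n_{\rm t}$ be the usual class of type ${\rm t}$ over the finite sets $(X_n,Y_n,A_n,B_n)$, which is defined in the same way. The $n$-th *truncation* of $\Gamma$ is
$$p_n(a,b|x,y)=|X_n||Y_n|\int_{[x]\times[y]}\Gamma(1_{[a]}\otimes1_{[b]}).$$

A *measurement family* of level $n$ in an operator system consists of positive elements $E_{x,a}$, for $x\in X_n$ and $a\in A_n$, with $\sum_aE_{x,a}=1$ for each $x$. Let $\mathcal S_n$ be the operator system spanned by the universal such family $(e_{x,a})$. It is the coproduct of $|X_n|$ copies of $\mathbb C^{A_n}$. Let $\mathcal S=\mathcal S_{X,A}$ be the operator system inductive limit along the ucp maps
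$$\mathcal S_n\to\mathcal S_{n+1},\qquad e_{x,a}\mapsto\frac{|X_n|}{|X_{n+1}|}\sum_{x'\succ x}\sum_{a'\succ a}e_{x',a'}.$$
It is the increasing union of the images of the $\mathcal S_n$. We also write $e_{x,a}$ for the image of $e_{x,a}$ in $\mathcal S$. Define $\mathcal T_n$, $\mathcal T=\mathcal S_{Y,B}$ and $e_{y,b}$ likewise.

**Theorem A** ([1]). *Let $({\rm t},\tau)$ be one of $({\rm ns},\max)$, $({\rm qc},{\rm c})$, $({\rm qa},\min)$. For a correlation $\Gamma$ with truncations $p_n$, the following are equivalent:*

*(a) $\Gamma\in\mathcal C_{\rm t}$;*

*(b) $p_n\in\mathcal C^n_{\rm t}$ for every $n$;*

*(c) some state $s$ on $\mathcal S\otimes_\tau\mathcal T$ satisfies $s(e_{x,a}\otimes e_{y,b})=p_n(a,b|x,y)$ for all $n$ and all $x,y,a,b$ of level $n$.*

*Moreover, $\Gamma\mapsto s$ is an affine homeomorphism of $\mathcal C_{\rm t}$ onto the state space of $\mathcal S\otimes_\tau\mathcal T$. In particular, $\mathcal C_{\rm t}$ is BW compact.*

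This combines Proposition 4.2, Theorems 4.5, 5.8 and 5.13, and Corollaries 5.9 and 5.14 of [1].

### Previous work and what is new

The only earlier proof I know is that of [1]; the sequel [2] quotes the result from there. That proof builds on the theory of operator-valued information channels [3, 4]. For quantum commuting correlations it transfers channels to $\mathcal S$ and $\mathcal T$, forms a Hilbert space ultraproduct, transfers back, and identifies the result through a long slice-map computation.

The three cases of (c) are proved separately in [1]. The maximal case uses the theorem that $\otimes_{\max}$ commutes with inductive limits [10], together with a lemma on diagonals of double limits. Related results for $\otimes_{\min}$ and, under an embedding hypothesis, for $\otimes_{\rm c}$ appear in [9].

The contributions of this note are the following.

1. **The equivalence (a)⇔(b) needs no operator system theory.** We use only martingale convergence, weak\* compactness of states and the GNS construction. The resulting Hilbert space is automatically separable, as the definition requires.
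2. **One argument gives (b)⇔(c) for all three tensor products.** The reason is that each map $\mathcal S_n\to\mathcal S$ has a ucp left inverse.
3. **The quantum spatial case of the value theorem [1, Theorem 6.5] is false.** Section 4 gives a counterexample and proves the corrected theorem.

Lemmas 1 and 2 below are coordinate forms of constructions in [1] (Theorem 3.2, Remark 5.4 and Lemma 5.12), and we prove them from scratch. Taking a limit of states and applying GNS is the standard way to prove closedness for finite alphabets; see [5].

No result proved in [1] is used. Besides textbook analysis, the proof of Theorem A uses two published facts, and only for (c). Both are also inputs to [1].

**(F1) The finite case** [8, Section 3]. For the three pairs $({\rm t},\tau)$, the formula $p(a,b|x,y)=s(e_{x,a}\otimes e_{y,b})$ gives a bijection between $\mathcal C^n_{\rm t}$ and the states on $\mathcal S_n\otimes_\tau\mathcal T_n$.

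**(F2) Functoriality** [6]. For $\tau\in\{\min,{\rm c},\max\}$, the tensor product of two ucp maps is ucp between the corresponding $\tau$-tensor products.

## 2. Towers

A *tower* over $(X,A)$ in an operator system $\mathcal R$ consists of one measurement family at each level, subject to
$$E_{x,a}=\frac{|X_n|}{|X_{n+1}|}\sum_{x'\succ x}\sum_{a'\succ a}E_{x',a'}\qquad(x\in X_n,\ a\in A_n).\tag{2}$$
Three facts are immediate.

- Two towers that agree at level $n$ agree at every lower level.
- By the universal properties defining $\mathcal S$, towers in $\mathcal R$ are the same as ucp maps $\mathcal S\to\mathcal R$.
- Let $E$ and $F$ be towers in $\mathcal B(H)$ over $(X,A)$ and $(Y,B)$. Suppose they *commute*, meaning that every entry of $E$ commutes with every entry of $F$. Then, for a unit vector $\xi$, the numbers $\langle E_{x,a}F_{y,b}\xi,\xi\rangle$ form a scalar tower over $(X\times Y,A\times B)$.

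**Lemma 1.**

*(i) The formula $E_{x,a}=|X_n|\int_{[x]}\Phi(1_{[a]})$ gives a bijection between channels on $H$ and towers in $\mathcal B(H)$. In particular, correlations correspond to scalar towers $(p_n)$. Under this correspondence, BW convergence of correlations is entrywise convergence.*

*(ii) $\Gamma\in\mathcal C_{\rm qc}$ if and only if there are commuting towers $E,F$ in some $\mathcal B(H)$ and a unit vector $\xi$ such that, at every level,*
$$p_n(a,b|x,y)=\langle E_{x,a}F_{y,b}\,\xi,\xi\rangle.\tag{3}$$
*The same holds for $\mathcal C_{\rm qs}$ with $E_{x,a}\otimes F_{y,b}$, and for product correlations with $H=\mathbb C$.*

*Proof.* (i) A channel gives a tower by additivity. Let $h$ on $\Omega_X$ and $f$ on $\Omega_A$ be locally constant. For all large $n$,
$$\int h\,\Phi(f)=\frac1{|X_n|}\sum_{x\in X_n}\sum_{a\in A_n}h(x)f(a)E_{x,a}.\tag{4}$$
Such $h$ are dense in $L^1(\Omega_X)$, such $f$ are dense in $C(\Omega_A)$, and channels are contractive. This proves injectivity and the claim about convergence.

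Conversely, let $E$ be a tower. For locally constant $f$ and all large $m$, put
$$M_m(f)(u)=\sum_{a\in A_m}f(a)\,E_{u|m,\,a}.$$
This is bounded by $\|f\|$, and by (2) it is a martingale in $m$. Apply the martingale convergence theorem to its matrix entries in an orthonormal basis, for the countably many cylinder indicators $f$. It follows that, outside a single null set, $M_m(f)(u)$ has a weak operator limit $\Phi(f)(u)$ for every locally constant $f$.

The limit is linear, unital, positive and contractive in $f$, so it extends to a unital positive map on $C(\Omega_A)$. The extension is completely positive because its domain is commutative. For $x,a$ of level $n$ and all $m\ge n$ we have $\int_{[x]}M_m(1_{[a]})=E_{x,a}/|X_n|$. By dominated convergence, the tower of $\Phi$ is $E$.

(ii) Let $\Phi,\Psi$ be channels with towers $E,F$. For locally constant $f,g,h,k$, Fubini's theorem gives
$$\iint h(u)k(v)\,\Phi(f)(u)\Psi(g)(v)\,du\,dv=\Big(\int h\,\Phi(f)\Big)\Big(\int k\,\Psi(g)\Big),$$
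and likewise with the two operators in the opposite order. The functions $h\otimes k$ span a dense subspace of $L^1(\Omega_X\times\Omega_Y)$. Hence, by (4) and density, the channels commute if and only if the towers do, and (1) is equivalent to (3). The spatial and product cases follow by applying (i) on each tensor factor. ∎

By the Riesz representation theorem, the maps $f\mapsto\Phi(f)(u)$ constructed in (i) come from a weakly measurable family of positive operator-valued measures on $\Omega_A$. So our channels are exactly the information channels used in [1].

**Lemma 2 (padding).** *Every measurement family $(E_{x,a})$ of level $n$ is the $n$-th level of a tower whose entries lie in the linear span of the $E_{x,a}$.*

*Proof.* Ignore the later question symbols and choose the later answer symbols uniformly at random. That is, for $x,a$ of level $m>n$, put
$$E_{x,a}=\frac{|A_n|}{|A_m|}\,E_{x|n,\,a|n}.$$
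These are measurement families. They satisfy (2) because each $a\in A_m$ has $|A_{m+1}|/|A_m|$ extensions. Define the levels below $n$ by (2). ∎

## 3. Proof of Theorem A

**(a)⇔(b) for qc.** If $\Gamma\in\mathcal C_{\rm qc}$, then (3) shows that $p_n\in\mathcal C^n_{\rm qc}$.

Conversely, realise each $p_n$ by commuting measurement families on a space $H_n$, with unit vector $\xi_n$. Pad these families to towers $E^n,F^n$. The towers commute, because their entries lie in the spans of the original families.

The direct sums $E=\bigoplus_nE^n$ and $F=\bigoplus_nF^n$ are commuting towers on $\bigoplus_nH_n$. Their countably many entries generate a separable unital C\*-algebra $\mathfrak A$. The scalar tower $\langle E_{x,a}F_{y,b}\xi_n,\xi_n\rangle$ agrees with that of $\Gamma$ at level $n$, hence at all lower levels. Thus, for $x,y,a,b$ of level $k$,
$$\langle E_{x,a}F_{y,b}\,\xi_n,\xi_n\rangle=p_k(a,b|x,y)\qquad\text{for all }n\ge k.$$
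Let $\rho$ be a weak\* cluster point of the vector states of the $\xi_n$ on $\mathfrak A$. Then $\rho(E_{x,a}F_{y,b})=p_k(a,b|x,y)$ at every level $k$. The GNS representation $\pi$ of $\rho$ acts on a separable space. The commuting towers $\pi(E),\pi(F)$ and the cyclic vector satisfy (3), so $\Gamma\in\mathcal C_{\rm qc}$.

**(a)⇔(b) for qa.** By Lemma 1, truncation is continuous and maps $\mathcal C_{\rm qs}$ into $\mathcal C^n_{\rm qs}$. This gives (a)⇒(b).

Conversely, choose $q_n\in\mathcal C^n_{\rm qs}$ with
$$\max_{x,y}\sum_{a,b}|q_n(a,b|x,y)-p_n(a,b|x,y)|\le 1/n.$$
Padding the two measurement families of $q_n$ gives some $\Gamma^n\in\mathcal C_{\rm qs}$ whose $n$-th truncation is $q_n$. By (2), the same bound holds between the truncations of $\Gamma^n$ and $\Gamma$ at every level $k\le n$. Hence $\Gamma^n\to\Gamma$ by Lemma 1.

**(a)⇔(b) for ns.** If $f$ is constant on the cylinders of level $n$, then the average of $\Gamma(f\otimes1)$ over a level $n$ rectangle $[x]\times[y]$ is
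$$\sum_af(a)\sum_bp_n(a,b|x,y).$$
If (a) holds, this average is independent of $y$. Taking $f=1_{[a]}$ gives the first no-signalling condition for $p_n$.

If (b) holds and $f$ is locally constant, the averages are independent of $y$ for all large $n$. By martingale convergence, $\Gamma(f\otimes1)$ depends only on the first variable. This extends to all $f$ by density. The second no-signalling condition is symmetric.

**(b)⇔(c) for all three types.** By (F2), a state as in (c) pulls back to a state on $\mathcal S_n\otimes_\tau\mathcal T_n$. Then (F1) gives (b).

For the converse, pad the universal family $(e_{x,a})$ of level $n$ to a tower in $\mathcal S_n$. This tower is a ucp map $r_n:\mathcal S\to\mathcal S_n$ with $r_n(e_{x,a})=e_{x,a}$ at level $n$. Define $r'_n:\mathcal T\to\mathcal T_n$ in the same way. Let $s_n$ be the state that (F1) assigns to $p_n$. By (F2),
$$\sigma_n=s_n\circ(r_n\otimes r'_n)\tag{5}$$
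is a state on $\mathcal S\otimes_\tau\mathcal T$.

The scalar tower $\sigma_n(e_{x,a}\otimes e_{y,b})$ agrees with that of $\Gamma$ at level $n$, hence at all lower levels. The tensors $e_{x,a}\otimes e_{y,b}$, with all four indices of a common level, span $\mathcal S\otimes\mathcal T$. So $\sigma_n(w)$ is eventually constant for each $w$, and $s=\lim_n\sigma_n$ is the state required in (c).

**The homeomorphism.** Every state $s$ on $\mathcal S\otimes_\tau\mathcal T$ gives a scalar tower $s(e_{x,a}\otimes e_{y,b})$, and is determined by it. By Lemma 1 this tower belongs to a unique correlation, which lies in $\mathcal C_{\rm t}$ by (c)⇒(a). Thus $\Gamma\mapsto s$ is an affine bijection. On both sides the topology is entrywise convergence of towers, and the state space is weak\* compact. ∎

## 4. Values of Cantor games

Let $\kappa_1\supseteq\kappa_2\supseteq\cdots$ be subsets of $\Omega_X\times\Omega_Y\times\Omega_A\times\Omega_B$, where $\kappa_n$ is a union of cylinders of level $n$. Thus $\kappa_n$ is the winning set of a finite game $G_n$, whose questions we take to be uniform. Let $\omega_{\rm t}(G_n)$ be its value over $\mathcal C^n_{\rm t}$. The set $\kappa=\bigcap_n\kappa_n$ is a *Cantor game*; every closed set arises in this way.

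A correlation $\Gamma$ induces a joint law $P_\Gamma$ of questions and answers. It gives mass $p_n(a,b|x,y)/(|X_n||Y_n|)$ to the cylinder $[x]\times[y]\times[a]\times[b]$. Put
$$\omega_{\rm t}(\kappa)=\sup_{\Gamma\in\mathcal C_{\rm t}}P_\Gamma(\kappa).$$
Theorem 6.5 of [1] asserts that $\omega_{\rm t}(G_n)$ decreases to $\omega_{\rm t}(\kappa)$ for ${\rm t}\in\{{\rm loc},{\rm qs},{\rm qc},{\rm ns}\}$. The correct statement is as follows.

**Theorem B.**

*(i) For ${\rm t}\in\{{\rm loc},{\rm qa},{\rm qc},{\rm ns}\}$, the values $\omega_{\rm t}(G_n)$ decrease to $\omega_{\rm t}(\kappa)$, and the supremum defining $\omega_{\rm t}(\kappa)$ is attained. In particular, $\omega_{\rm qs}(G_n)=\omega_{\rm qa}(G_n)$ decreases to $\omega_{\rm qa}(\kappa)$.*

*(ii) There is a Cantor game with $\omega_{\rm qs}(G_n)=1$ for all $n$ and $\omega_{\rm qs}(\kappa)=0$.*

*Proof.* (i) For ${\rm t}\ne{\rm loc}$, let $K=\mathcal C_{\rm t}$, which is compact by Theorem A. Applying (5) to the state of an arbitrary element of $\mathcal C^n_{\rm t}$ shows that truncation maps $K$ onto $\mathcal C^n_{\rm t}$.

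For ${\rm t}={\rm loc}$, let $K$ be the set of product correlations. Restricting to products changes none of the values, since winning probabilities are affine. The set $K$ is a continuous image of the compact set of pairs of scalar towers. By Lemma 2, its truncations include all finite product correlations.

In every case the continuous function $\Gamma\mapsto P_\Gamma(\kappa_n)$ has maximum $\omega_{\rm t}(G_n)$ on $K$. These functions decrease pointwise to $P_\Gamma(\kappa)$. Hence $\omega_{\rm t}(G_n)$ decreases to some $\ell\ge\omega_{\rm t}(\kappa)$. The sets $\{\Gamma\in K:P_\Gamma(\kappa_n)\ge\ell\}$ are nonempty, compact and nested. Any $\Gamma$ in their intersection has $P_\Gamma(\kappa)\ge\ell$.

(ii) Let $G$ be the Mermin–Peres magic square game [11, 12]. Alice receives a row and Bob a column of a $3\times3$ grid, independently and uniformly. They fill them with bits of even and odd parity respectively, and win if they agree on the common cell. This game has a perfect finite-dimensional quantum strategy, and its classical value is less than $1$.

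Let $G_n$ be its $n$-fold parallel repetition. Tensor powers of the perfect strategy give $\omega_{\rm qs}(G_n)=1$. Raz's theorem [13] says that the classical values of the repetitions of a finite two-player game of classical value less than $1$ tend to zero. Thus $\omega_{\rm loc}(G_n)\to0$.

Let $\Gamma\in\mathcal C_{\rm qs}$ be given by towers $E$ on $H_1$ and $F$ on $H_2$, and a unit vector $\xi\in H_1\otimes H_2$. Put
$$W_n=\frac1{|X_n||Y_n|}\sum_{(x,y,a,b)\text{ winning in }G_n}E_{x,a}\otimes F_{y,b},$$
so that $0\le W_n\le1$. For unit vectors $\eta\in H_1$ and $\zeta\in H_2$, the number $\|W_n^{1/2}(\eta\otimes\zeta)\|^2$ is the winning probability of the product strategy $\langle E_{x,a}\eta,\eta\rangle\langle F_{y,b}\zeta,\zeta\rangle$. It is therefore at most $\omega_{\rm loc}(G_n)$, and tends to zero.

Product vectors span a dense subspace, so the contractions $W_n^{1/2}$ tend to zero strongly. Consequently
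$$P_\Gamma(\kappa)\le P_\Gamma(\kappa_n)=\|W_n^{1/2}\xi\|^2\to0.\qquad∎$$

**Remarks.**

1. The proof of [1, Theorem 6.5] takes a BW limit of nearly optimal strategies, and this limit need not be spatial. The equality in [1, Theorem 6.7(iii)] is deduced from that theorem and likewise needs ${\rm qa}$ in place of ${\rm qs}$.

2. If $p$ is a perfect quantum strategy for the magic square game, the tower $(p^{\otimes n})_n$ defines a correlation that wins $\kappa$ with probability $1$. All its truncations are spatial, but by Theorems A and B it lies in $\mathcal C_{\rm qa}\setminus\mathcal C_{\rm qs}$. This recovers [1, Theorem 5.16 and Corollary 5.17]. The underlying phenomenon is well known: infinitely many maximally entangled pairs cannot be held in a vector of a Hilbert space tensor product [7].

## References

[1] G. Baziotis, A. Chatzinikolaou, I. G. Todorov and L. Turowska, *Cantor correlations I. Operator systems and Cantor games*, arXiv:2509.18028. Numbering follows the version dated 3 November 2025.

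[2] G. Baziotis, A. Chatzinikolaou, I. G. Todorov and L. Turowska, *Cantor correlations II. Synchronicity and bisynchronicity*, arXiv:2611.22048.

[3] G. Baziotis, *Distances for operator-valued information channels*, arXiv:2409.17052.

[4] G. Baziotis, I. G. Todorov and L. Turowska, *Measurable no-signalling correlations*, arXiv:2409.17206.

[5] T. Fritz, *Tsirelson's problem and Kirchberg's conjecture*, Rev. Math. Phys. 24 (2012), 1250012.

[6] A. S. Kavruk, V. I. Paulsen, I. G. Todorov and M. Tomforde, *Tensor products of operator systems*, J. Funct. Anal. 261 (2011), 267–299.

[7] M. Keyl, D. Schlingemann and R. F. Werner, *Infinitely entangled states*, Quantum Inf. Comput. 3 (2003), 281–306.

[8] M. Lupini, L. Mančinska, V. I. Paulsen, D. E. Roberson, G. Scarpa, S. Severini, I. G. Todorov and A. Winter, *Perfect strategies for non-local games*, Math. Phys. Anal. Geom. 23 (2020), 7.

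[9] P. Luthra and A. Kumar, *Nuclearity properties and C\*-envelopes of operator system inductive limits*, arXiv:1612.01421.

[10] L. Mawhinney and I. G. Todorov, *Inductive limits in the operator system and related categories*, Dissertationes Math. 536 (2018).

[11] N. D. Mermin, *Simple unified form for the major no-hidden-variables theorems*, Phys. Rev. Lett. 65 (1990), 3373–3376.

[12] A. Peres, *Incompatible results of quantum measurements*, Phys. Lett. A 151 (1990), 107–108.

[13] R. Raz, *A parallel repetition theorem*, SIAM J. Comput. 27 (1998), 763–803.
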